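\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title[Short proofs for slow entropy]{Short Proofs of Genericity and Rigidity Theorems for Slow Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adams proved that, at any subexponential rate, the generic measure preserving
transformation has infinite upper slow entropy and zero lower slow entropy, and
that some rigid, weak mixing transformation has infinite lower slow entropy.
We give short proofs of all three theorems. In place of the number of Hamming
balls in a cover, we study the mean distance from a name to the best list of
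codewords of a given size. This quantity is continuous in the transformation,
and one elementary estimate gives every lower bound that is needed. The rigid
examples are Gaussian shifts, and their lower slow entropy is infinite for
every nontrivial partition.
\end{abstract}

\maketitle

\section{Introduction}

Slow entropy, due to Katok and Thouvenot \cite{KT}, measures how many Hamming
balls are needed to cover most names of length $n$, and compares this number
with a family of rates $a_n(t)$. It can separate systems whose
Kolmogorov--Sinai entropy is zero. Ferenczi \cite{Fe} independently studied a
closely related invariant. The survey \cite{KKW} describes the subject and asks,
as Question 6.1.2, whether a rigid transformation can have positive upper slow
entropy at the rate $n^t$. Adams \cite{Ad} answered this with the three theorems
below.

A \emph{rate} is a family of numbers $a_n(t)>0$, for $n\in\N$ and $t>0$, which
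is nondecreasing in $t$ and tends to infinity with $n$ for each $t$. It is
\emph{subexponential} if $\log a_n(t)=o(n)$ for each $t$. Let $\M$ be the group
of invertible measure preserving transformations of a nonatomic standard
probability space $(X,\mu)$, with the weak topology. A finite partition is
\emph{nontrivial} if no cell has full measure.

\begin{thm}\label{upper}
For every subexponential rate there is a dense $G_\delta$ set $G\subset\M$ such
that each $T\in G$ has infinite upper slow entropy at that rate. This holds with
respect to every nontrivial finite partition.
\end{thm}

Along other sequences of times, the generic transformation has very few
distinguishable names.

\begin{thm}\label{lower}
For every rate there is a dense $G_\delta$ set $G\subset\M$ such that each
$T\in G$ has zero lower slow entropy at that rate.
\end{thm}

The generic transformation is rigid, but rigidity alone does not force such
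times to exist.

\begin{thm}\label{rigid}
There is a family $\mathcal F\subset\M$ of rigid, weak mixing transformations
which contains, for every subexponential rate, a member with infinite lower slow
entropy at that rate. This holds with respect to every nontrivial finite
partition.
\end{thm}

The last sentence of Theorem \ref{upper} corresponds to a corollary in
\cite{Ad}. The last sentence of Theorem \ref{rigid} goes beyond the statement
given there.

Adams's proofs use cutting and stacking. Banerjee, Kunde and Wei \cite{BKW}
independently obtained ergodic rigid transformations with infinite lower slow
entropy, using approximation by conjugation and a probabilistic choice of words.
The shortest earlier treatment of the generic results that we know, and the
closest to ours, is Veprev's \cite{Ve}, which concerns scaling entropy for
actions of amenable groups. Following Ryzhikov \cite{Ry1}, he uses the density
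of Bernoulli actions to prove a generic lower bound for sequence entropy. He
then splits the set of times into sparse classes by coloring a graph, and passes
to covering numbers through two earlier lemmas on the $\varepsilon$-entropy of
averaged semimetrics. He remarks that a direct proof seems possible but would
involve technical details. His version of Theorem \ref{lower} uses the density
of actions of low complexity and a further perturbation lemma.

We keep the category scheme of Ryzhikov and Veprev, and Veprev's splitting of
the set of times. The simplification comes from working with the mean distance
to a list of codewords, which is the distortion of a block code in Shannon's
sense \cite{Sh}. Its continuity takes care of openness and of changes of
partition. Its lower bound, Lemma \ref{key}, is a few lines long and requires
neither Shannon entropy nor the volume of a Hamming ball. That lemma combines
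the standard bound for an expected maximum \cite[Section 2.5]{BLM} with the
method of Hoeffding \cite{Ho} and Janson \cite{Ja} of breaking a sum into sums
of independent terms.

The same lemma proves Theorem \ref{rigid}, when applied to a Gaussian process
whose correlations vanish off a very sparse set. The spectral measure of this
process is a generalized Riesz product. Gaussian systems and Riesz products are
known sources of rigid, weak mixing transformations \cite{BJLR,Gr}, and Ryzhikov
\cite{Ry2} has used Gaussian systems to obtain completely positive sequence
entropy. We do not know of an earlier application of them to lower slow entropy.

\section{Preliminaries}

\subsection{Definitions}
We regard a finite partition as a measurable map $P:X\to\{1,\dots,r\}$. For
fixed $r$, these maps form a separable metric space, modulo null sets, under
$\rho(P,Q)=\mu(P\neq Q)$. Put
\[
c(P)=1-\max_{1\le j\le r}\mu(P=j).
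\]
Then $c$ is $1$-Lipschitz, and $P$ is nontrivial exactly when $c(P)>0$.

Given $T\in\M$, the \emph{name} of $x$ of length $n$ is
$\vec P_n(x)=(P(T^ix))_{i=0}^{n-1}$. For words $v,w\in\{1,\dots,r\}^n$, let
$d(v,w)$ be the proportion of places at which they differ, and write
$d(v,W)=\min_{w\in W}d(v,w)$. For $\varepsilon,\delta\in(0,1)$, let
$S_P(T,n,\varepsilon,\delta)$ be the least size of a nonempty set
$W\subset\{1,\dots,r\}^n$ with
\[
\mu\{x: d(\vec P_n(x),W)<\varepsilon\}\ge 1-\delta .
\]
The \emph{upper slow entropy} of $T$ with respect to $P$, at the rate $a_n(t)$,
is
\[
\lim_{\delta\to0}\,\lim_{\varepsilon\to0}\,
\sup\Big\{t>0:\ \limsup_{n\to\infty}
\frac{S_P(T,n,\varepsilon,\delta)}{a_n(t)}>0\Big\},
\]
where $\sup\emptyset=0$. Its supremum over $P$ is the upper slow entropy of $T$.
The \emph{lower slow entropy} is defined in the same way with $\liminf$.

The quantity we work with is, for real $k\ge1$,
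\[
E_n(T,P,k)=\min_{W}\int d(\vec P_n(x),W)\,d\mu(x),
\]
where $W$ ranges over the subsets of $\{1,\dots,r\}^n$ with $1\le |W|\le k$.

We use the following classical facts about the weak topology; see \cite{Ha}.
The space $\M$ is a Polish group, in which $T_j\to T$ means that
$\mu(T_jA\,\triangle\,TA)\to0$ for all measurable $A$. The periodic
transformations, those with $T^h=\mathrm{id}$ for some $h\geq 1$, are dense in
$\M$. So are the conjugates of any one aperiodic transformation.

\subsection{Supporting lemmas}

\begin{lem}\label{basic}
Fix $n\in\N$, $k\ge1$ and $\varepsilon,\delta\in(0,1)$.
\begin{enumerate}
\item[(a)] $E_n(T,P,k)$ is continuous in $T$ and $1$-Lipschitz in $P$.
\item[(b)] If $E_n(T,P,k)>\varepsilon+\delta$, then
$S_P(T,n,\varepsilon,\delta)>k$.
\item[(c)] If $E_n(T,P,k)\le\varepsilon\delta$, then
$S_P(T,n,\varepsilon,\delta)\le k$.
\end{enumerate}
\end{lem}

\begin{proof}
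For fixed $W$, the integral defining $E_n$ equals
\[
\sum_{v}d(v,W)\,\mu\Big(\bigcap_{i=0}^{n-1}T^{-i}\{P=v_i\}\Big),
\]
which is continuous in $T$. Replacing $P$ by $Q$ changes it by at most
$\int d(\vec P_n,\vec Q_n)\,d\mu=\rho(P,Q)$. Taking the minimum over the
finitely many $W$ gives (a). A function with values in $[0,1]$ which is less
than $\varepsilon$ off a set of measure at most $\delta$ has integral at most
$\varepsilon+\delta$. This gives (b), and (c) is Markov's inequality.
\end{proof}

\begin{lem}\label{gdelta}
Let $F_n(T,P)\in[-1,1]$ be continuous in $T$ and $2$-Lipschitz in $P$, for each
$n$. Then the set of $T\in\M$ such that $\limsup_n F_n(T,P)\ge0$ for all finite
partitions $P$ is a $G_\delta$.
\end{lem}

\begin{proof}
The $\limsup$ is also $2$-Lipschitz in $P$. It is therefore enough to test a
countable family $\mathcal P$ containing a dense set of partitions for each $r$.
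The set in question is
\[
\bigcap_{P\in\mathcal P}\ \bigcap_{N\ge1}\ \bigcup_{n\ge N}
\{T: F_n(T,P)>-1/N\}. \qedhere
\]
\end{proof}

A single constant word achieves mean distance $c(P)$. The next lemma says that,
given enough independence, a list of $k_n$ words does asymptotically no better.

\begin{lem}\label{key}
Fix $T$, $P$ and numbers $k_n\ge1$. Suppose that, for all large $n$, the set
$\{0,\dots,n-1\}$ can be split into at most $L_n$ classes so that, for each
class $I$, the functions $P\circ T^i$, $i\in I$, are mutually independent. If
$L_n\log k_n=o(n)$, then
\begin{equation}\label{far}
\liminf_{n\to\infty}E_n(T,P,k_n)\ge c(P).
\end{equation}
\end{lem}

\begin{proof}
Fix $0<\lambda\le1$, a large $n$, and a nonempty set $W$ of at most $k_n$ words
of length $n$. Define
\[
Y_{i,w}=\mathbf 1_{\{P\circ T^i=w_i\}}-\mu(P=w_i),
\qquad
Z_I=\max_{w\in W}\sum_{i\in I}Y_{i,w}.
\]
Each $Y_{i,w}$ has mean zero and absolute value at most $1$. Since
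$e^u\le1+u+u^2$ for $|u|\le1$, we have
$\int e^{\lambda Y_{i,w}}d\mu\le e^{\lambda^2}$. By Jensen's inequality and
independence,
\[
\exp\Big(\lambda\int Z_I\,d\mu\Big)\le\int e^{\lambda Z_I}d\mu
\le\sum_{w\in W}\prod_{i\in I}\int e^{\lambda Y_{i,w}}d\mu
\le k_ne^{\lambda^2|I|}.
\]
Hence $\int Z_I\,d\mu\le\lambda|I|+\lambda^{-1}\log k_n$.

The name $\vec P_n(x)$ agrees with any $w\in W$ in at most
$n(1-c(P))+\sum_I Z_I(x)$ places. That is,
$d(\vec P_n(x),W)\ge c(P)-\frac1n\sum_IZ_I(x)$. Integrating and minimizing over
$W$ gives
\[
E_n(T,P,k_n)\ge c(P)-\lambda-\frac{L_n\log k_n}{\lambda n}.
\]
Let $n\to\infty$, and then $\lambda\to0$.
\end{proof}

We apply this lemma to shifts on sequence spaces. Call a partition of such a
space \emph{local} if it depends on finitely many coordinates. Local partitions
are dense, and both sides of \eqref{far} are $1$-Lipschitz in $P$. So if
\eqref{far} holds for all local partitions, it holds for all finite partitions.

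\section{A generic class with zero lower slow entropy}

\begin{prop}\label{small}
Suppose $k_n\ge1$ and $k_n\to\infty$. The set of $T\in\M$ such that
$\liminf_n E_n(T,P,k_n)=0$ for all finite partitions $P$ is a dense $G_\delta$.
\end{prop}

\begin{proof}
It is a $G_\delta$ by Lemma \ref{gdelta} with $F_n=-E_n(T,P,k_n)$. If
$T^h=\mathrm{id}$ and $P$ has $r$ labels, there are at most $r^h$ names of each
length, so $E_n(T,P,k_n)=0$ once $k_n\ge r^h$. Thus the set contains all
periodic transformations and is dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
For each $s\in\N$, apply Proposition \ref{small} with
$k_n=1+\sqrt{a_n(1/s)}$. By Baire's theorem, the intersection $G$ of the
resulting sets is a dense $G_\delta$. Let $T\in G$, fix
$P,\varepsilon,\delta,t$, and choose $s\ge1/t$. By Lemma \ref{basic}(c),
\[
S_P(T,n,\varepsilon,\delta)\le1+\sqrt{a_n(1/s)}\le1+\sqrt{a_n(t)}
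\]
for infinitely many $n$. Hence
$\liminf_nS_P(T,n,\varepsilon,\delta)/a_n(t)=0$.
\end{proof}

\section{A generic class with infinite upper slow entropy}

\begin{prop}\label{large}
Suppose $k_n\ge1$ and $\log k_n=o(n)$. The set of $T\in\M$ such that
$\limsup_n E_n(T,P,k_n)\ge c(P)$ for all finite partitions $P$ is a dense
$G_\delta$.
\end{prop}

\begin{proof}
It is a $G_\delta$ by Lemma \ref{gdelta} with $F_n=E_n(T,P,k_n)-c(P)$. It is
invariant under conjugation, so it is dense as soon as it contains one aperiodic
transformation. Identify $X$ with $\{0,1\}^{\Z}$ carrying the fair coin measure,
and let $T$ be the shift. If $P$ depends on $m$ consecutive coordinates, the
functions $P\circ T^i$ are mutually independent as $i$ runs through a residue
class modulo $m$. Lemma \ref{key} with $L_n=m$ gives \eqref{far} for every local
$P$, and hence for every $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
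For each $t\in\N$, apply Proposition \ref{large} with $k_n=1+a_n(t)$. The
intersection $G$ of the resulting sets is a dense $G_\delta$. Let $T\in G$, let
$P$ be nontrivial, and suppose $\varepsilon+\delta<c(P)$. By Lemma
\ref{basic}(b), for each $t\in\N$ we have $S_P(T,n,\varepsilon,\delta)>a_n(t)$
for infinitely many $n$. So the upper slow entropy of $T$ with respect to $P$ is
infinite.
\end{proof}

\section{Rigid transformations with infinite lower slow entropy}

Lemma \ref{key} allows the number of classes to grow slowly with $n$. This
leaves room for a sparse sequence of times at which the correlations are close
to one.

\subsection{Gaussian shifts with sparse correlations}
Put $b_j=((j+1)!)^2$. The parameter of the construction is a sequence of
integers $N_1<N_2<\cdots$ with $N_j\ge jb_j$. Starting from $A_0=\{0\}$, define
\[
q_j=\max A_{j-1}+2N_j,\qquad A_j=A_{j-1}+\{0,q_j,2q_j,\dots,jq_j\}.
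\]
Since $q_j>\max A_{j-1}$, each element of $A_j$ has a unique expansion
$\sum_{i=1}^je_iq_i$ with digits $0\le e_i\le i$. In particular $|A_j|^2=b_j$.
Let
\[
\Delta=\bigcup_j(A_j-A_j),\qquad M_n=|\Delta\cap[-2n,2n]|.
\]
If $l$ is the highest place at which two expansions differ, their values differ
by at least $q_l-\max A_{l-1}=2N_l$. For $n<N_{j+1}$ it follows that
$\Delta\cap[-2n,2n]\subset A_j-A_j$. Thus
\begin{equation}\label{sparse}
M_n\le b_j\le n/j\qquad\text{whenever } N_j\le n<N_{j+1}.
\end{equation}

For $s\in\Z$, put
\[
\gamma_j(s)=\frac{|A_j\cap(A_j+s)|}{|A_j|}\in[0,1].
\]
This function is even and positive semidefinite, because $\gamma_j(s-s')$ is the
inner product in $\ell^2(\Z)$ of the normalized indicators of $A_j+s$ and
$A_j+s'$. For $i\le j$, every element of $A_j$ with $e_i\ge1$ lies in $A_j+q_i$,
so $\gamma_j(q_i)\ge i/(i+1)$. Let $\gamma$ be a pointwise limit of a
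subsequence of $(\gamma_j)$. Then $\gamma$ is even and positive semidefinite,
and
\begin{equation}\label{cov}
\gamma(0)=1,\qquad \gamma(q_i)\ge\frac{i}{i+1},\qquad
\gamma(s)=0\ \text{ for } s\notin\Delta .
\end{equation}

Let $\mu$ be the law on $\R^{\Z}$ of the centered Gaussian process
$(x_s)_{s\in\Z}$ with covariance $\gamma(s-s')$, and let $T$ be the shift,
$(Tx)_s=x_{s+1}$. The measure is shift invariant, and it is nonatomic because
$x_0$ is standard normal. We may therefore regard $T$ as an element of $\M$. Let
$\mathcal F$ be the family of all transformations obtained in this way.

\subsection{Weak mixing}
Let $J$ be a set of $m$ consecutive integers, and put
$\Delta_m=\Delta+\{-(m-1),\dots,m-1\}$. By \eqref{cov}, the blocks
$(x_s)_{s\in J+i}$ and $(x_s)_{s\in J+i'}$ are uncorrelated when
$i-i'\notin\Delta_m$. Jointly Gaussian blocks which are pairwise uncorrelated
are mutually independent. Also,
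\begin{equation}\label{conflict}
|\Delta_m\cap[0,n)|<2mM_n\qquad\text{for } n\ge m.
\end{equation}
So if the sets $C$ and $C'$ depend only on the coordinates in $J$, then for
$n\ge m$
\[
\frac1n\sum_{i=0}^{n-1}\big|\mu(C\cap T^{-i}C')-\mu(C)\mu(C')\big|
\le\frac{2mM_n}{n},
\]
which tends to zero by \eqref{sparse}. By approximation, these averages tend to
zero for all measurable $C$ and $C'$. Hence every $T\in\mathcal F$ is weak
mixing.

\subsection{Rigidity}
By \eqref{cov}, for each $s$,
\[
\|x_{s+q_j}-x_s\|_2^2=2-2\gamma(q_j)\le\frac{2}{j+1}.
\]
Hence $f\circ T^{q_j}\to f$ in $L^2(\mu)$ for every bounded Lipschitz function
$f$ of finitely many coordinates. Such functions are dense and composition with
$T$ is an isometry, so the same holds for all $f\in L^2(\mu)$. Since
$q_j\to\infty$, every $T\in\mathcal F$ is rigid.

\subsection{Infinite lower slow entropy}

\begin{proof}[Proof of Theorem \ref{rigid}]
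Given a subexponential rate, put $k_n(t)=1+a_n(t)$. Choose the parameters $N_j$
so large that also
\[
b_j\log k_n(j)\le n/j\qquad\text{for all } n\ge N_j,
\]
and let $T\in\mathcal F$ be a resulting transformation. Fix $t>0$. If $j\ge t$
and $N_j\le n<N_{j+1}$, then $M_n\log k_n(t)\le n/j$ by \eqref{sparse}. Thus
$M_n\log k_n(t)=o(n)$.

Suppose $P$ depends on $m$ consecutive coordinates, and let $n\ge m$. Color
$0,1,\dots,n-1$ in order, giving $i$ a color not used for any $i'<i$ with
$i-i'\in\Delta_m$. By \eqref{conflict}, $L_n=2mM_n$ colors suffice. Within a
color class the corresponding Gaussian blocks are pairwise uncorrelated, so the
functions $P\circ T^i$ are mutually independent. Lemma \ref{key} gives
\[
\liminf_{n\to\infty}E_n(T,P,k_n(t))\ge c(P)
\]
for every local $P$, and hence for every finite partition $P$.

Now let $P$ be nontrivial and $\varepsilon+\delta<c(P)$. By Lemma
\ref{basic}(b), $S_P(T,n,\varepsilon,\delta)>a_n(t)$ for all large $n$. Since
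$t$ was arbitrary, the lower slow entropy of $T$ with respect to $P$ is
infinite.
\end{proof}

\end{document}
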